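\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Jt}{\widetilde{\mathcal{J}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Prox}{Prox}
\DeclareMathOperator{\diam}{diam}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\ }

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
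\numberwithin{equation}{section}

\title{A short proof of Sobolev estimates and strong convergence
for the JKO scheme of the Keller-Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elbar proved that, for initial data small in $L^{d/2}$, the Jordan-Kinderlehrer-Otto (JKO) scheme for the Keller-Segel system is bounded in $L^\infty_tW^{1,p}_x$ and converges strongly in $L^2_tH^2_x$. We give a simpler proof. The Sobolev bound holds because, over one step, the dissipation of the Fisher information of order $p$ controls the one of order $p+2$. The convergence is obtained by reading the Monge-Amp\`ere equation as an implicit Euler step for the heat equation. The argument also makes the smallness threshold and the Sobolev bound independent of the final time.
\end{abstract}

\section{Introduction}

This paper deals with the Jordan-Kinderlehrer-Otto (JKO) discretization of the Keller-Segel system
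\begin{equation}\label{eq:KS}
\begin{cases}
\p_t\rho-\Delta\rho+\Div(\rho\nabla u[\rho])=0,\quad -\Delta u[\rho]=\rho&\text{in }Q=(0,T)\times\Omega,\\
(\nabla\rho-\rho\nabla u[\rho])\cdot\vec n=0,\quad u[\rho]=0&\text{on }(0,T)\times\p\Omega,
\end{cases}
\end{equation}
with initial datum $\rho_0$. Throughout, $\Omega\subset\R^d$, $d\ge2$, is a fixed smooth bounded convex domain with outer unit normal $\vec n$, and $u[f]$ denotes the solution of $-\Delta u=f$ which vanishes on $\p\Omega$.

Our aim is a short proof of the results of Elbar~\cite{E}: for small data, the scheme and the solution are bounded in $L^\infty(0,T;W^{1,p}(\Omega))$, and the scheme converges strongly in $L^2(0,T;H^2(\Omega))$.

\medskip
\textbf{The Keller-Segel system.} The model~\cite{KS} describes cells of density $\rho$ which diffuse and are attracted by a chemical $u$ that they emit. Attraction may win and produce blow-up. In the plane the threshold is the mass $8\pi$, see~\cite{BDP}. In higher dimension the critical space is $L^{d/2}$, and smallness in this space gives global solutions~\cite{CPZ}.

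\medskip
\textbf{The JKO scheme.} System~\eqref{eq:KS} is the Wasserstein gradient flow of
\[
\J[\rho]=\int_\Omega\Big(\rho\log\rho-\frac12\rho\,u[\rho]\Big)\diff x,
\]
so it can be approximated by the iterated minimization introduced in~\cite{JKO}. Bounds in $L^\infty$ for this scheme were found in~\cite{CS} for short times and in~\cite{DS} in dimension two. First-order bounds rest on the Fisher informations
\[
\F_p[\rho]=\int_\Omega\rho\,|\nabla Z|^p\diff x,\qquad Z=\log\rho-u[\rho].
\]
Using the five-gradients inequality of~\cite{DMSV}, Di Marino and Santambrogio~\cite{DS} estimated them along the scheme when $d=2$ and $p<2$. For the Fokker-Planck equation, Santambrogio and Toshpulatov~\cite{ST} exploited the remainder in that inequality to prove convergence in $L^2_tH^2_x$; see~\cite{Cou} for related results on the torus.

Elbar~\cite{E} treated~\eqref{eq:KS} for all $p$ and $d$. He bounds the scheme in $L^\infty$ by a discrete Alikakos iteration. He then proves a logarithmic estimate of $\|D^2u\|_{L^\infty}$, which leads to an inequality of the type $\F_p'\lesssim\F_p\log\F_p$. Finally, following~\cite{ST}, he computes the Bakry-Emery identity for $\F_2$ and matches it term by term with its discrete version, including the boundary integrals involving the curvature of $\p\Omega$. We replace these three arguments by two observations.

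\begin{itemize}
\item \textbf{Observation 1: the dissipation of $\F_p$ controls $\F_{p+2}$.} In the discrete dissipation, an eigenvalue $\beta$ of $D^2Z$ contributes $\beta^2/(1+\tau\beta)$ instead of $\beta^2$, where $\tau$ is the time step. Nothing is lost when $\beta<0$, and one integration by parts bounds $\F_{p+2}$ using the negative eigenvalues only. The nonlocal terms are then of lower order, and we obtain the discrete form of
\[
\frac{\diff}{\diff t}\F_p+c\,\F_{p+2}\le C
\]
from a bound on $\rho$ in $L^{p+2}$. The $L^\infty$ bound follows by Sobolev embedding.

\item \textbf{Observation 2: $Z$ solves a perturbed implicit Euler scheme.} The logarithm of the Monge-Amp\`ere equation is a discrete heat equation for $Z$, with a Neumann condition satisfied up to $O(\tau|\nabla Z|^2)$. The numerical dissipation of the Euler scheme absorbs this defect. The $H^1$ energy identity of the linear heat equation then gives the strong convergence.
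\end{itemize}

As in~\cite{E,ST}, we rely on the boundary regularity of optimal maps (Theorem~\ref{thm:reg}). The other results that we quote are classical, and we use no lemma of~\cite{E} or~\cite{ST}. The ideas taken from these and other works are credited where they appear.

\subsection{Main results}

We use the penalized scheme of~\cite{E}. Given $M_d,\nu>0$, let
\[
\Jt=\J+P,\qquad P[\rho]=\frac1\nu\Big(C_0\|\rho\|_{L^{d/2}}^2-M_d\Big)_+,
\]
with $\Jt[\rho]=+\infty$ unless $\rho$ belongs to $L^{d/2}(\Omega)$ and has finite entropy. For $d\ge3$, $C_0$ is the best constant in $\int_\Omega\rho\,u[\rho]\le C_0\|\rho\|_{L^{d/2}}^2$. For $d=2$ the penalty depends only on the mass and does not affect the scheme, and $C_0$ is any positive number.

Let $\Prox^\tau(\eta)$ be the set of minimizers of
\[
\rho\longmapsto\Jt[\rho]+\frac{W_2^2(\rho,\eta)}{2\tau}
\]
among nonnegative densities with the same mass as $\eta$. Here $W_2^2$ is the optimal transport cost for $|x-y|^2$, without normalization of the mass. For $\tau=T/N$, $N\ge1$, we set
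\begin{equation}\label{eq:JKO}
\rho_\tau(0)=\rho_\tau^0=\rho_0,\qquad\rho_\tau^n\in\Prox^\tau(\rho_\tau^{n-1}),\qquad\rho_\tau(t)=\rho_\tau^n\ \text{ for }t\in((n-1)\tau,n\tau].
\end{equation}

\begin{definition}
A weak solution of~\eqref{eq:KS} is a function $\rho\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega))$ such that, for all $\zeta\in C^\infty(\bar Q)$ with $\zeta(T)=0$,
\[
\int_Q\big((\nabla\rho-\rho\nabla u[\rho])\cdot\nabla\zeta-\rho\,\p_t\zeta\big)=\int_\Omega\rho_0\,\zeta(0).
\]
\end{definition}

\begin{thm}[JKO scheme]\label{thm:JKO}
There are $M_d,\nu,\eps_d>0$, depending only on $d$ and $\Omega$, with the following property. Assume that $0<a\le\rho_0\le b$, that $\F_p[\rho_0]<\infty$ for some $p>d$, and that $\|\rho_0\|_{L^{d/2}}\le\eps_d$. Then the scheme~\eqref{eq:JKO} is well defined and, for every $T>0$ and every choice of minimizers:
\begin{itemize}
\item $\|\rho_\tau^n\|_{L^{d/2}}^2\le M_d/C_0$, and hence $\Jt[\rho_\tau^n]=\J[\rho_\tau^n]$, for all $n$ and $\tau$;
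\item $\rho_\tau$ is bounded in $L^\infty(Q)$, $L^\infty(0,T;W^{1,p}(\Omega))$ and $L^2(0,T;H^2(\Omega))$ independently of $\tau$, and the first two bounds are also independent of $T$;
\item as $\tau\to0$, $\rho_\tau$ converges, uniformly and strongly in $L^2(0,T;H^2(\Omega))$, to the unique bounded weak solution of~\eqref{eq:KS}.
\end{itemize}
\end{thm}

\begin{thm}[Sobolev estimates]\label{thm:sob}
Under the same assumptions, the solution $\rho$ is global, positive, bounded and continuous, and it belongs to $L^\infty(0,\infty;W^{1,p}(\Omega))$. If $0\le s\le t$ and $\rho\le L$ on $[s,t]\times\Omega$, then
\begin{gather*}
\|\rho(t)\|_{W^{1,p}}^p\le C_1\big(1+\F_p[\rho(t)]\big),\\
\F_p[\rho(t)]\le\min\Big\{\F_p[\rho(s)]+C_2(t-s),\ e^{C_2(t-s)}\F_p[\rho(s)]\Big\},
\end{gather*}
where $C_1,C_2$ depend only on $\Omega,p,L$. In particular, at every $t\ge0$ the upper right derivative satisfies
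\[
\frac{\diff}{\diff t}\F_p[\rho(t)]\le C_2\min\{1,\F_p[\rho(t)]\},
\]
with the constant corresponding to $L=\|\rho(t)\|_{L^\infty}+1$.
\end{thm}

\begin{remark}
These statements contain the two theorems of the same names in~\cite{E}. Indeed $M_d,\nu,\eps_d$ do not depend on $p$, so if $\F_p[\rho_0]$ is finite for all $p$, the bounds hold for all $p<\infty$. In~\cite{E} the threshold for the scheme depends on $T$, the differential inequality has right-hand side $C_2\F_p(1+\log(1+\F_p))$, and the resulting bound is doubly exponential in time.
\end{remark}

\textbf{Structure of the paper.} Section~\ref{sect:step} proves the inequality of Observation~1. In Section~\ref{sect:JKO} we show that the penalty is inactive, iterate that inequality, and carry out Observation~2. Both theorems are proved at the end of that section.

\medskip
\textbf{Notations.} We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and $\int$ for the Lebesgue integral over $\Omega$. The common mass of the densities is $m$. A continuous density is called positive if it is positive on $\bar\Omega$. The constants $c,C>0$ may change from line to line, and do not depend on $\tau$ or $n$ unless this is indicated.

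\section{Gain of integrability and the one-step inequality}\label{sect:step}

\subsection{Preliminaries on elliptic regularity and optimal transport}

For $1<r<\infty$ and $0<\alpha<1$, the Calder\'on-Zygmund and Schauder estimates~\cite{GT,Giu} read
\begin{equation}\label{eq:ell}
\|u[f]\|_{W^{2,r}}\le C\|f\|_r,\qquad\|u[\Div j]\|_{W^{1,r}}\le C\|j\|_r,\qquad\|u[f]\|_{C^{2,\alpha}}\le C\|f\|_{C^{0,\alpha}}.
\end{equation}
In particular $\|\nabla u[f]\|_\infty\le C\|f\|_r$ if $r>d$. For $p>d$ and a positive $\rho\in W^{1,p}(\Omega)$ we have
\[
p\|\nabla\rho^{1/p}\|_p\le\F_p[\rho]^{1/p}+m^{1/p}\|\nabla u[\rho]\|_\infty.
\]
The embedding $W^{1,p}\subset L^\infty$ and the identity $\nabla\rho=p\rho^{1-1/p}\nabla\rho^{1/p}$ therefore give
\begin{equation}\label{eq:FW}
\|\rho\|_\infty\le C(\|\rho\|_{p+2})\,(1+\F_p[\rho]),\qquad\|\rho\|_{W^{1,p}}^p\le C(\|\rho\|_\infty)\,(1+\F_p[\rho]),
\end{equation}
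with constants nondecreasing in their arguments.

The next theorem is due to Caffarelli~\cite{Caf} for uniformly convex domains (with a smaller H\"older exponent) and to Chen, Liu and Wang~\cite[Theorem 1.1]{CLW} in general. See \cite[Theorem 1.1]{CLW2} for the formulation with two densities, and \cite[Section 5]{CT} for a quantitative version in less regular domains.

\begin{thm}[Regularity of optimal maps]\label{thm:reg}
Let $0<\alpha<1$. Let $\rho,\eta\ge1/\Lambda$ be densities of equal mass whose $C^{0,\alpha}(\bar\Omega)$ norms are at most $\Lambda$. Then the optimal map $S$ from $\rho$ to $\eta$ satisfies $\|S\|_{C^{1,\alpha}(\bar\Omega)}\le C(\Omega,\alpha,\Lambda)$.
\end{thm}

The theorem also applies to $S^{-1}$, so $S$ is a $C^1$ diffeomorphism of $\bar\Omega$. It is the gradient of a convex function, so $DS$ is symmetric positive definite, and
\begin{equation}\label{eq:MA}
\rho=(\eta\circ S)\det DS\ \text{ in }\bar\Omega,\qquad S(\p\Omega)=\p\Omega.
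\end{equation}
Write $S=\id+\tau v$. Since $S$ and $S^{-1}$ take values in the convex set $\bar\Omega$,
\begin{equation}\label{eq:sign}
v\cdot\vec n\le0\le(v\circ S^{-1})\cdot\vec n\quad\text{on }\p\Omega.
\end{equation}
For $s\in[0,1]$ the map $X_s=\id+s\tau v$ is injective from $\Omega$ into $\Omega$. By displacement convexity~\cite{McC}, the density $\mu_s=(X_s)_\#\rho$ satisfies
\begin{equation}\label{eq:McC}
\|\mu_s\|_r\le\max\{\|\rho\|_r,\|\eta\|_r\},\qquad1\le r\le\infty.
\end{equation}

\subsection{Dissipation of \texorpdfstring{$\F_p$}{Fp} over one step}

Fix $p>d$ and $\tau>0$. We call $(\eta,\rho)$ a \emph{regular step} if $\eta,\rho\in W^{1,p}(\Omega)$ are positive densities of equal mass and the optimal map from $\rho$ to $\eta$ is
\[
S=\id+\tau v,\qquad v=\nabla(\log\rho-u[\rho]).
\]
By Theorem~\ref{thm:reg}, $v$ is then of class $C^1$ on $\bar\Omega$. We will see in Proposition~\ref{prop:scheme} that all the steps of~\eqref{eq:JKO} are regular.

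\begin{proposition}[One-step inequality]\label{prop:step}
Let $(\eta,\rho)$ be a regular step. If $\|\rho\|_{p+2},\|\eta\|_{p+2}\le L$, then
\begin{equation}\label{eq:step}
\F_p[\rho]+c\tau\F_{p+2}[\rho]\le\F_p[\eta]+C\tau.
\end{equation}
If $\|\rho\|_\infty,\|\eta\|_\infty\le L$, then moreover
\begin{gather}
\|u[\rho-\eta]\|_{W^{1,p}}\le C\tau\F_p[\rho]^{1/p},\label{eq:du}\\
\F_p[\rho]\le\F_p[\eta]+C\tau\min\{1,\F_p[\rho]\}.\label{eq:step2}
\end{gather}
The constants depend only on $\Omega,p,L$.
\end{proposition}

We first treat the contribution of the diffusion. In the rest of this subsection $u=u[\rho]$, $\F_r=\F_r[\rho]$ and $\xi=|v|^{p-2}v$.

\begin{lemma}[Gain of integrability]\label{lem:gain}
For a regular step, the quantity
\[
\D=\frac1\tau\int\rho\,\xi\cdot\big((\nabla\log\eta)\circ S-\nabla\log\rho\big)
\]
is nonnegative, and $\F_{p+2}\le2(d+p)^2\,\D+2\|\nabla u\|_\infty^2\,\F_p$.
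\end{lemma}

\begin{proof}
Let $B=Dv$ and $A=DS=I+\tau B$. Let $H$ be the Hessian of $z\mapsto|z|^p/p$ at $z=v$, so that $D\xi=HB$ and $H\ge|v|^{p-2}I$. We change variables and integrate by parts. The boundary terms are nonnegative by~\eqref{eq:sign}, hence
\[
\tau\D=\int\nabla\eta\cdot(\xi\circ S^{-1})-\int\nabla\rho\cdot\xi\ \ge\int\rho\,\Tr(HB-HBA^{-1})=\tau\int\rho\,\Tr(HB^2A^{-1}).
\]
Let $\lambda(x)$ be the smallest nonnegative number such that $B(x)\ge-\lambda(x)I$. An eigenvalue $\beta$ of $B$ gives the eigenvalue $\beta^2/(1+\tau\beta)\ge0$ of the symmetric matrix $B^2A^{-1}$, and this is at least $\beta^2$ if $\beta<0$. Therefore
\[
\D\ge\int\rho\,|v|^{p-2}\lambda^2.
\]
Next we use $\nabla\rho=\rho(v+\nabla u)$ and integrate by parts once more, again with~\eqref{eq:sign}:
\begin{align*}
\F_{p+2}+\int\rho\,|v|^pv\cdot\nabla u=\int\nabla\rho\cdot|v|^pv&\le-\int\rho\,\big(|v|^p\Tr B+p|v|^{p-2}v\cdot Bv\big)\\
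&\le(d+p)\int\rho\,|v|^p\lambda.
\end{align*}
By the Cauchy-Schwarz inequality, $\F_{p+2}\le\F_{p+2}^{1/2}\big((d+p)\D^{1/2}+\|\nabla u\|_\infty\F_p^{1/2}\big)$, and the claim follows.
\end{proof}

The first computation is the five-gradients inequality~\cite{DMSV} with the remainder used in~\cite{ST}. The second is a one-sided version of the usual proof of $\int|\nabla\rho|^4/\rho^3\le C\int\rho|D^2\log\rho|^2$; see~\cite{LV,GST} for inequalities of this kind. We now add the nonlocal terms. The decomposition~\eqref{eq:split} follows~\cite{DS,E}, and Step~1 is Loeper's argument~\cite{Loe}.

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Set $q=p+2$ and $w=\nabla(\log\eta-u[\eta])$. Since $\F_p[\eta]=\int\rho\,|w\circ S|^p$, the convexity of $|\cdot|^p$ gives
\begin{equation}\label{eq:split}
\frac1p\big(\F_p[\eta]-\F_p[\rho]\big)\ge\int\rho\,\xi\cdot(w\circ S-v)=\tau\D-E_1-E_2,
\end{equation}
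where
\[
E_1=\int\rho\,\xi\cdot(\nabla u\circ S-\nabla u),\qquad E_2=\int\rho\,\xi\cdot(\nabla u[\eta-\rho])\circ S.
\]

\step{Step 1: Increment of the potential.}
Let $j=\int_0^1\mu_s\,(v\circ X_s^{-1})\diff s$, the integrand being zero outside $X_s(\Omega)$. For smooth $\zeta$,
\[
\int(\eta-\rho)\zeta=\int\rho\,(\zeta\circ X_1-\zeta\circ X_0)=\tau\int j\cdot\nabla\zeta,
\]
so $\rho-\eta=\tau\Div j$. For every $r$, the $L^r$ norm of $\mu_s^{1/r}(v\circ X_s^{-1})$ is $\F_r^{1/r}$. H\"older's inequality thus gives
\[
\|j\|_{q/2}\le\F_q^{1/q}\sup_s\|\mu_s^{1-1/q}\|_q,\qquad\|j\|_p\le\F_p^{1/p}\sup_s\|\mu_s\|_\infty^{1-1/p}.
\]
By~\eqref{eq:ell} and~\eqref{eq:McC}, the first bound yields $\|\nabla u[\eta-\rho]\|_{q/2}\le C\tau\F_q^{1/q}$, and the second yields~\eqref{eq:du}.

\step{Step 2: Proof of~\eqref{eq:step}.}
We have $\nabla u\circ S-\nabla u=\tau\int_0^1(D^2u\circ X_s)\,v\diff s$. We apply H\"older's inequality, first for the measure $\rho\diff x$ and then for the Lebesgue measure:
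\begin{align*}
|E_1|&\le\tau\F_q^{p/q}\sup_s\Big(\int\mu_s|D^2u|^{q/2}\Big)^{2/q}\le\tau\F_q^{p/q}\sup_s\|\mu_s\|_2^{2/q}\,\|D^2u\|_q,\\
|E_2|&\le\F_q^{(p-1)/q}\Big(\int\eta\,|\nabla u[\eta-\rho]|^{q/3}\Big)^{3/q}\le\F_q^{(p-1)/q}\,\|\eta\|_3^{3/q}\,\|\nabla u[\eta-\rho]\|_{q/2}.
\end{align*}
Both are at most $C\tau\F_q^{p/q}$, by~\eqref{eq:ell}, \eqref{eq:McC} and Step~1. Also $\|\nabla u\|_\infty\le C$ because $q>d$, and $\F_p\le m^{2/q}\F_q^{p/q}$. By Lemma~\ref{lem:gain}, \eqref{eq:split} and Young's inequality,
\[
\F_p[\eta]-\F_p[\rho]\ge\tau\big(2c\,\F_q-C\F_q^{p/q}\big)\ge\tau\,(c\,\F_q-C).
\]

\step{Step 3: Proof of~\eqref{eq:step2}.}
If $\F_p\ge1$ we use~\eqref{eq:step}. If $\F_p\le1$, then~\eqref{eq:FW} bounds $\rho$ in $C^{0,1-d/p}$, and so $\|D^2u\|_\infty\le C$. Together with~\eqref{eq:du} this gives $|E_1|+|E_2|\le C\tau\F_p$. We conclude by~\eqref{eq:split} and $\D\ge0$.
\end{proof}

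\begin{remark}
We never use the logarithmic inequality of~\cite[Theorem 1.1]{E}. For completeness, here is how the standard dyadic argument derives it from the Schauder estimate, in any smooth bounded domain. The claim is that $\|D^2u[f]\|_\infty\le C(1+\log\Lambda)$ when $\|f\|_\infty=1$ and $\|f\|_{C^{0,\alpha}}=\Lambda$.

Extend $f$ to $\R^d$ with the same norms. Let $f_k=\theta_k*f$, where $\theta_k=2^{kd}\theta(2^k\cdot)$ is a radial mollifier, and let $w_k=u[f_{k+1}-f_k]$. Being radial with zero mean, $\theta_1-\theta_0$ equals $-\Delta\psi$ for some $\psi\in C_c^\infty(\R^d)$. Hence $w_k-4^{-k}\psi_k*f$ is harmonic in $\Omega$, where $\psi_k=2^{kd}\psi(2^k\cdot)$, and so $\|w_k\|_\infty\le C4^{-k}$. Interpolating with $\|w_k\|_{C^{2,\alpha}}\le C2^{k\alpha}$ gives $\|D^2w_k\|_\infty\le C$. Finally $\|f_0\|_{C^{0,\alpha}}\le C$ and $\|f-f_k\|_{C^{0,\alpha/2}}\le C2^{-k\alpha/2}\Lambda$. Thus $\|D^2u[f]\|_\infty\le C(1+k+2^{-k\alpha/2}\Lambda)$, and we take $k=\lceil\frac2\alpha\log_2\Lambda\rceil$.
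\end{remark}

\section{Estimates and convergence for the JKO scheme}\label{sect:JKO}

We first show that the scheme consists of regular steps and is bounded in $L^{d+3}$. This is the only place where smallness is used. The second subsection contains the Sobolev bound and the lower bound, and the third one the convergence.

\subsection{Existence of the scheme and removal of the penalty}

\begin{proposition}\label{prop:scheme}
There are $\delta,K,\nu>0$, depending only on $d$ and $\Omega$, such that the following holds with $M_d=C_0\delta^2$. Let $\tau>0$, $p>d$, and let $\eta\in W^{1,p}(\Omega)$ be a positive density of mass $m$ with
\begin{equation}\label{eq:small}
\|\eta\|_{d/2}\le\delta,\qquad Km\le\delta.
\end{equation}
Then $\Prox^\tau(\eta)$ is not empty. For every $\rho\in\Prox^\tau(\eta)$, the step $(\eta,\rho)$ is regular, and
\[
\|\rho\|_{d/2}\le\delta,\qquad\|\rho\|_{d+3}\le\max\{\|\eta\|_{d+3},\delta\}.
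\]
\end{proposition}

To avoid differentiating the penalty, we compare $\rho$ with minimizers of
\[
G_V[\sigma]=\int\sigma(\log\sigma-V)+\frac{W_2^2(\sigma,\eta)}{2\tau}.
\]
If $V$ is Lipschitz, $G_V$ has a unique minimizer of mass $m$. It is positive and Lipschitz, and it is given by
\begin{equation}\label{eq:FP}
\sigma=e^{V-\varphi/\tau},
\end{equation}
where $\varphi$ is a Kantorovich potential from $\sigma$ to $\eta$ for the cost $\frac12|x-y|^2$, see~\cite[Section 8.3]{San}. The optimal map is $\id-\nabla\varphi$, so $|\nabla\varphi|\le\diam\Omega$. For any density $\rho$ of mass $m$, Kantorovich duality gives $\frac12W_2^2(\rho,\eta)\ge\frac12W_2^2(\sigma,\eta)+\int\varphi(\rho-\sigma)$. With~\eqref{eq:FP} this becomes
\begin{equation}\label{eq:gap}
G_V[\rho]-G_V[\sigma]\ge\int\rho\log\frac\rho\sigma.
\end{equation}
The next lemma is the $L^q$ estimate of~\cite{CPZ}, in the discrete form given by flow interchange~\cite{MMS,DS}.

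\begin{lemma}[$L^q$ estimate]\label{lem:Lq}
For $q>1$ there are $\delta_q,K_q>0$, depending only on $q$ and $\Omega$, with the following property. Let $\eta$ be positive and H\"older continuous, let $0\le g\in L^\infty(\Omega)$ satisfy $\|g\|_{d/2}\le\delta_q$, and let $\sigma$ minimize $G_V$ for $V=u[g]$. If $d=2$, assume also that $g=\sigma$. Then $\|\sigma\|_q\le\max\{\|\eta\|_q,K_qm\}$.
\end{lemma}

\begin{proof}
The optimal map from $\sigma$ to $\eta$ is $S=\id+\tau v$ with $v=\nabla(\log\sigma-V)$. By~\eqref{eq:MA}, $\int\eta^q=\int\sigma^q(\det DS)^{1-q}$, and
\[
(\det DS)^{1-q}\ge1-(q-1)\log\det DS\ge1-(q-1)\tau\Div v.
\]
Set $f=\sigma^{q/2}$. We integrate by parts twice, using $v\cdot\vec n\le0$ and $\nabla V\cdot\vec n\le0$ (the latter holds because $V\ge0$ vanishes on $\p\Omega$):
\begin{equation}\label{eq:Lq}
\frac{\|\eta\|_q^q-\|\sigma\|_q^q}{(q-1)\tau}\ge\int\nabla\sigma^q\cdot v\ge\frac4q\|\nabla f\|_2^2-\int gf^2.
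\end{equation}
We have $\int gf^2\le C\|g\|_{d/2}\|f\|_{H^1}^2$. For $d\ge3$ this follows from the H\"older and Sobolev inequalities. For $d=2$ it follows from $\int\sigma^{q+1}\le C\|\sigma^{(q+1)/2}\|_{W^{1,1}}^2\le Cm\|f\|_{H^1}^2$.

Moreover $\sigma\le2m/|\Omega|$ on at least half of $\Omega$, so the Poincar\'e inequality gives $\|f\|_{H^1}^2\le C(\|\nabla f\|_2^2+m^q)$. If $\delta_q$ is small, the right-hand side of~\eqref{eq:Lq} is therefore at least $c\|\sigma\|_q^q-Cm^q$. Either this is negative and $\|\sigma\|_q\le K_qm$, or $\|\sigma\|_q\le\|\eta\|_q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scheme}]
Choose $\delta\le1$ and $K$ such that $2\delta\le\delta_q$ and $K\ge K_q$ for $q=d+3$ and, if $d\ge3$, for $q=d/2$.

\step{Step 1: Minimizers exist and satisfy $\|\rho\|_{d/2}\le2\delta$.}
It suffices to consider competitors with $\Jt[\sigma]\le\Jt[\eta]$. Let $d\ge3$. Then $\Jt[\eta]\le\int\eta\log\eta\le C\int\eta^{d/2}\le C$ and $\int\sigma\log\sigma\ge-|\Omega|$, so
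\[
\frac{C_0}\nu\big(\|\sigma\|_{d/2}^2-\delta^2\big)\le C+\frac{C_0}2\|\sigma\|_{d/2}^2,\qquad C=C(\Omega).
\]
We fix $\nu$ so small that this forces $\|\sigma\|_{d/2}\le2\delta$. The embedding $L^{d/2}\subset H^{-1}$ is compact, so $\int\sigma u[\sigma]$ is weakly continuous on this ball. The other terms are weakly lower semicontinuous, and a minimizer exists.

If $d=2$, then $\|\sigma\|_1=m\le\delta<8\pi$ and existence is classical, see~\cite{DS}. Indeed, the logarithmic Hardy-Littlewood-Sobolev inequality gives $\int\sigma u[\sigma]\le\frac m{4\pi}\int\sigma\log\sigma+C$. A minimizing sequence thus has bounded entropy, and is relatively compact in $H^{-1}$ and weakly in $L^1$.

\step{Step 2: Freezing the potential.}
Let $\rho$ be any minimizer and $u=u[\rho]$. Note that $u\in W_0^{1,d}(\Omega)$, because $W^{2,d/2}\subset W^{1,d}$ if $d\ge3$, and because $\rho\in H^{-1}$ if $d=2$. The concave functional $\sigma\mapsto-\frac12\int\sigma u[\sigma]$ lies below its tangent at $\rho$. Hence $\rho$ also minimizes $G_u+P$.

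The functions $V_k=u[\min\{\rho,k\}]$ are Lipschitz, nonnegative, and increase to $u$. Let $\sigma_k=e^{V_k-\varphi_k/\tau}$ minimize $G_{V_k}$. Then $P[\sigma_k]=0$, by Lemma~\ref{lem:Lq} with $q=d/2$ if $d\ge3$, and by the mass constraint if $d=2$. Thus $G_u[\rho]\le G_u[\sigma_k]\le G_{V_k}[\sigma_k]$, and~\eqref{eq:gap} gives
\begin{equation}\label{eq:freeze}
\int\rho\log\frac\rho{\sigma_k}\le G_{V_k}[\rho]-G_u[\rho]=\int\rho\,(u-V_k)\longrightarrow0.
\end{equation}
By Pinsker's inequality, $\sigma_k\to\rho$ in $L^1$.

Since $\int e^{-\varphi_k/\tau}\le m$ and $|\nabla\varphi_k|\le\diam\Omega$, we have $e^{-\varphi_k/\tau}\le C(\tau)$, and therefore $\rho\le C(\tau)e^u$. By Trudinger's inequality~\cite[Theorem 7.15]{GT}, the exponential of a function of $W^{1,d}_0$ lies in every $L^r$, $r<\infty$. So $u$ is bounded by~\eqref{eq:ell}, and then $\rho$ is bounded.

For large $k$ we now have $V_k=u$, and~\eqref{eq:freeze} shows that $\rho=\sigma_k$. Hence $P[\rho]=0$, and the step is regular by~\eqref{eq:FP}. Lemma~\ref{lem:Lq} with $g=\sigma=\rho$ gives the $L^{d+3}$ bound.
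\end{proof}

\subsection{\texorpdfstring{$W^{1,p}$}{W1p} bound and lower bound}

Let $\rho_0$ be as in Theorem~\ref{thm:JKO}, so that it is a positive element of $W^{1,p}(\Omega)$. Since $m\le|\Omega|^{1-2/d}\|\rho_0\|_{d/2}$, we can choose $\eps_d$ so that $\rho_0$ satisfies~\eqref{eq:small}. From now on we use smallness only in the form~\eqref{eq:small}. By induction, Proposition~\ref{prop:scheme} applies at every step. We abbreviate
\begin{gather*}
\rho_n=\rho_\tau^n,\qquad u_n=u[\rho_n],\qquad Z_n=\log\rho_n-u_n,\qquad v_n=\nabla Z_n\qquad(n\ge0),\\
S_n=\id+\tau v_n,\qquad\dot u_n=\frac{u_n-u_{n-1}}\tau\qquad(n\ge1).
\end{gather*}
A subscript $\tau$ denotes the piecewise constant interpolation, as in~\eqref{eq:JKO}. We set $\alpha=1-d/p$.

\begin{proposition}\label{prop:bounds}
For $1\le n\le N$ we have, with a constant independent of $T$,
\begin{equation}\label{eq:b1}
\F_p[\rho_n]+\|\rho_n\|_\infty+\|\rho_n\|_{W^{1,p}}+\|\dot u_n\|_{W^{1,p}}\le C,
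\end{equation}
and, with constants which may depend on $T$,
\begin{equation}\label{eq:b2}
\rho_n\ge c,\qquad\|v_\tau\|_{L^{p+2}(Q)}\le C,\qquad\|S_n\|_{C^{1,\alpha}}\le C.
\end{equation}
Moreover $\omega_\tau:=\max_{1\le n\le N}\|S_n-\id\|_{C^1(\bar\Omega)}$ tends to $0$ as $\tau\to0$.
\end{proposition}

\begin{proof}
\underline{Step 1: Upper bounds.}
Suppose that the $\rho_n$ are bounded in $L^{p+2}$. If $\F_p[\rho_n]>\F_p[\rho_{n-1}]$, then~\eqref{eq:step} bounds $\F_{p+2}[\rho_n]$, and hence $\F_p[\rho_n]$, by a constant. It follows that
\[
\F_p[\rho_n]\le\max\{\F_p[\rho_0],C\}\quad\text{for all }n,
\]
and~\eqref{eq:FW} bounds $\rho_n$ in $L^\infty$ and in $W^{1,p}$. The $L^{d+3}$ bound allows us to apply this argument with $\min\{p,d+1\}$ in place of $p$. The resulting $L^\infty$ bound allows us to apply it with $p$ itself. With~\eqref{eq:du} we obtain~\eqref{eq:b1}.

\step{Step 2: Lower bound.}
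We use a minimum principle, as in~\cite{IPS,E}. Let $x$ minimize $Z_n$ over $\bar\Omega$. The function $y\mapsto\frac12|y-x|^2+\tau Z_n(y)$ has $x$ as its only minimum point. It is convex with gradient $S_n(y)-x$, so it is also minimal at $S_n^{-1}(x)$. Hence $S_n(x)=x$ and $\nabla Z_n(x)=0$. It follows that $D^2Z_n(x)\ge0$, even if $x\in\p\Omega$, since a quadratic form which is nonnegative on a half-space is nonnegative. By~\eqref{eq:MA}, $\rho_n(x)\ge\rho_{n-1}(x)$, so
\[
\min Z_n\ge\min Z_{n-1}-\tau\|\dot u_n\|_\infty.
\]
As $u_n\ge0$, we get $\log\rho_n\ge\min Z_0-CT$.

\step{Step 3: Conclusion.}
Summing~\eqref{eq:step} and using the lower bound gives the estimate on $v_\tau$. Theorem~\ref{thm:reg} gives the one on $S_n$. Finally $\|S_n-\id\|_p=\tau\|v_n\|_p\le C\tau$, and $\omega_\tau\to0$ by interpolation between $L^p$ and $C^{1,\alpha}$.
\end{proof}

\subsection{Strong convergence in \texorpdfstring{$L^2(0,T;H^2(\Omega))$}{L2H2}}

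Let $\tau$ be so small that $\omega_\tau\le\frac12$. We rewrite the two identities in~\eqref{eq:MA} as a Neumann problem for $Z_n$. The logarithm of the first one is
\begin{equation}\label{eq:euler}
\frac{Z_n-Z_{n-1}}\tau=\Delta Z_n+f_n+r_n,\qquad f_n=g_n-\dot u_n,
\end{equation}
where
\begin{align*}
g_n&=\frac{\log\rho_{n-1}\circ S_n-\log\rho_{n-1}}\tau=v_n\cdot\int_0^1(\nabla\log\rho_{n-1})\circ(\id+s\tau v_n)\diff s,\\
r_n&=\frac1\tau\log\det(I+\tau D^2Z_n)-\Delta Z_n.
\end{align*}
The maps $\id+s\tau v_n$ are injective with Jacobian at least $2^{-d}$. Composition with them is thus uniformly bounded on each $L^r(\Omega)$, which also justifies the second expression of $g_n$ by density.

For the second identity, fix $h\in C_c^\infty(\R^d)$ with $h=0$ and $\nabla h=\vec n$ on $\p\Omega$, and set
\[
R_n=\gamma_n\nabla h,\qquad\gamma_n=\frac{h\circ S_n-h}\tau-v_n\cdot\nabla h.
\]
Since $h\circ S_n=0$ on $\p\Omega$,
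\begin{equation}\label{eq:neumann}
(\nabla Z_n+R_n)\cdot\vec n=0\quad\text{on }\p\Omega.
\end{equation}

\begin{proposition}[Energy inequality]\label{prop:energy}
For small $\tau$, $Z_\tau$ is bounded in $L^2(0,T;H^2(\Omega))$. As $\tau\to0$, we have $r_\tau\to0$ in $L^2(Q)$, $R_\tau\to0$ in $L^2(0,T;H^1(\Omega))$, and
\begin{equation}\label{eq:energy}
\frac12\|\nabla Z_\tau(T)\|_2^2+\int_Q|\Delta Z_\tau|^2+\int_Qf_\tau\Delta Z_\tau\le\frac12\|\nabla Z_0\|_2^2+o(1).
\end{equation}
\end{proposition}

\begin{proof}
\underline{Step 1: The source term.}
Since $p+2>4$, $v_\tau$ and $\nabla\log\rho_\tau=v_\tau+\nabla u_\tau$ are bounded in $L^4(Q)$. For $n\ge2$ we use $\|g_n\|_2\le C\|v_n\|_4\|\nabla\log\rho_{n-1}\|_4$. For $n=1$, the H\"older continuity of $\log\rho_0$ gives
\begin{equation}\label{eq:g1}
\tau\|g_1\|_2^2\le\|\tau g_1\|_\infty\|g_1\|_1\le C\omega_\tau^\alpha\,\|v_1\|_2\|\nabla\log\rho_0\|_2\longrightarrow0.
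\end{equation}
With~\eqref{eq:b1}, this shows that $f_\tau$ is bounded in $L^2(Q)$.

\step{Step 2: The remainders.}
We compute
\[
\nabla\gamma_n=\frac{\nabla h\circ S_n-\nabla h}\tau-D^2h\,v_n+Dv_n\,(\nabla h\circ S_n-\nabla h).
\]
By Taylor's formula, $|r_n|\le C\tau|Dv_n|^2$, $|R_n|\le C\tau|v_n|^2$ and $|DR_n|\le C\tau|v_n|(|v_n|+|Dv_n|)$. Hence
\begin{equation}\label{eq:rem}
\|r_n\|_2+\|R_n\|_{H^1}\le C\omega_\tau\|Z_n\|_{H^2},\qquad\sum_{n=1}^N\|R_n\|_2^2\le C\tau\|v_\tau\|_{L^4(Q)}^4\le C\tau.
\end{equation}
The $H^2$ estimate for the Neumann problem and the trace theorem give
\begin{equation}\label{eq:H2}
\|z\|_{H^2}\le C\big(\|\Delta z\|_2+\|z\|_2+\|R\|_{H^1}\big)\quad\text{if }(\nabla z+R)\cdot\vec n=0\text{ on }\p\Omega.
\end{equation}
For small $\tau$ we deduce that $\|Z_n\|_{H^2}\le C(1+\|\Delta Z_n\|_2)$.

\step{Step 3: The energy estimate.}
We multiply~\eqref{eq:euler} by $-\tau\Div(v_n+R_n)$ and integrate by parts on the left. By~\eqref{eq:neumann} there is no boundary term:
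\[
\int(v_n-v_{n-1})\cdot(v_n+R_n)=-\tau\int(\Delta Z_n+f_n+r_n)(\Delta Z_n+\Div R_n).
\]
The integrand on the left equals
\[
\tfrac12|v_n|^2-\tfrac12|v_{n-1}|^2-\tfrac12|R_n|^2+\tfrac12|v_n-v_{n-1}+R_n|^2.
\]
We drop the last square, sum over $n$, and use Steps~1 and~2. This gives~\eqref{eq:energy} with the error term
\[
C\tau+C\omega_\tau\big(1+\|\Delta Z_\tau\|_{L^2(Q)}^2\big).
\]
By Young's inequality, $\Delta Z_\tau$ is bounded in $L^2(Q)$ for small $\tau$. The error term is therefore $o(1)$, and the other claims follow from Step~2.
\end{proof}

It remains to pass to the limit.

\begin{proof}[Proof of Theorem~\ref{thm:JKO}]
The first item follows from Proposition~\ref{prop:scheme}, and the bounds in $L^\infty$ and $W^{1,p}$ from~\eqref{eq:b1}. Proposition~\ref{prop:energy} bounds $Z_\tau$ in $L^2_tH^2_x$ for all but finitely many $\tau=T/N$. For the remaining ones we use $\|D^2Z_n\|_\infty\le C/\tau$, which follows from~\eqref{eq:b2}. Then
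\begin{equation}\label{eq:chain}
D^2\rho_\tau=\rho_\tau\big(D^2Z_\tau+D^2u_\tau+\nabla\log\rho_\tau\otimes\nabla\log\rho_\tau\big)
\end{equation}
is bounded in $L^2(Q)$. This proves the second item.

\step{Step 1: Compactness.}
By~\eqref{eq:b1}, the $\rho_n$ stay in a compact subset of $C(\bar\Omega)$ and $\|\rho_n-\rho_{n-1}\|_{H^{-1}}\le C\tau$. By the Arzel\`a-Ascoli theorem, any sequence $\tau\to0$ has a subsequence along which $\rho_\tau\to\rho$ uniformly on $\bar Q$, with $\rho$ continuous and positive and $\rho(0)=\rho_0$. Let $u=u[\rho]$ and $Z=\log\rho-u$. Then $u_\tau\to u$ in $L^\infty_tW^{2,r}_x$ for all $r<\infty$, and $Z_\tau\to Z$ uniformly and weakly in $L^2_tH^2_x$. By interpolation, $v_\tau\to\nabla Z$ in $L^2(Q)$. The bound in $L^{p+2}(Q)$ improves this to
\begin{equation}\label{eq:L4}
v_\tau\to\nabla Z,\qquad\nabla\log\rho_\tau\to\nabla\log\rho\qquad\text{in }L^4(Q).
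\end{equation}

\step{Step 2: The limit equation.}
The linear operators
\[
w\longmapsto\mathbf 1_{\{t>\tau\}}\int_0^1w\big(t-\tau,\,x+s\tau v_\tau(t,x)\big)\diff s
\]
are uniformly bounded on $L^4(Q)$. They converge strongly to the identity, as one checks on $w\in C(\bar Q)$. With~\eqref{eq:g1} and~\eqref{eq:L4}, this gives $g_\tau\to\nabla Z\cdot\nabla\log\rho$ in $L^2(Q)$. Next, $\dot u_\tau\rightharpoonup\p_tu$ in $L^2(0,T;H^1_0(\Omega))$ by~\eqref{eq:b1}, and so
\[
\int_Q\dot u_\tau\Delta Z_\tau=-\int_Q\nabla\dot u_\tau\cdot v_\tau\longrightarrow\int_Q\p_tu\,\Delta Z.
\]
With $f=\nabla Z\cdot\nabla\log\rho-\p_tu$, we have shown that
\begin{equation}\label{eq:f}
f_\tau\rightharpoonup f\ \text{ in }L^2(Q),\qquad\int_Qf_\tau\Delta Z_\tau\to\int_Qf\Delta Z.
\end{equation}
Passing to the weak limit in~\eqref{eq:euler} and~\eqref{eq:neumann}, we find
\begin{equation}\label{eq:heat}
\p_tZ=\Delta Z+f\ \text{ in }L^2(Q),\qquad\nabla Z\cdot\vec n=0\ \text{ on }(0,T)\times\p\Omega.
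\end{equation}
Multiplied by $\rho$, this reads $\p_t\rho=\Div(\rho\nabla Z)$ with zero flux. Thus $\rho$ solves~\eqref{eq:KS}.

\step{Step 3: Strong convergence.}
As in~\cite{ST}, we conclude by convergence of the norms. Since $Z\in L^2_tH^2_x\cap H^1_tL^2_x$, we may test the heat equation~\eqref{eq:heat} with $-\Delta Z$:
\[
\frac12\|\nabla Z(T)\|_2^2+\int_Q|\Delta Z|^2+\int_Qf\Delta Z=\frac12\|\nabla Z_0\|_2^2.
\]
We compare this with~\eqref{eq:energy}, using~\eqref{eq:f} and $\|\nabla Z(T)\|_2\le\liminf\|\nabla Z_\tau(T)\|_2$. We obtain $\limsup\int_Q|\Delta Z_\tau|^2\le\int_Q|\Delta Z|^2$, so $\Delta Z_\tau\to\Delta Z$ strongly in $L^2(Q)$. Estimate~\eqref{eq:H2} with $z=Z_\tau-Z$ and $R=R_\tau$ then gives $Z_\tau\to Z$ in $L^2_tH^2_x$. By~\eqref{eq:chain} and~\eqref{eq:L4}, $\rho_\tau\to\rho$ in $L^2_tH^2_x$.

\step{Step 4: Uniqueness.}
If $\tilde\rho$ is another bounded weak solution, then $\theta=\rho-\tilde\rho$ satisfies
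\[
\frac12\frac{\diff}{\diff t}\|\theta\|_2^2+\|\nabla\theta\|_2^2=\int\big(\theta\nabla u[\rho]+\tilde\rho\,\nabla u[\theta]\big)\cdot\nabla\theta\le C\|\theta\|_2\|\nabla\theta\|_2.
\]
So $\theta=0$ by Gronwall's lemma, and the whole family $\rho_\tau$ converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sob}]
By uniqueness, the limits obtained for different $T$ define one global solution, which is positive and continuous. It inherits the bounds on $\rho_n$ in~\eqref{eq:b1}, and the estimate with $C_1$ is~\eqref{eq:FW}.

Let $s<t$. The density $\rho(s)$ is positive, belongs to $W^{1,p}(\Omega)$ and satisfies~\eqref{eq:small}. We can therefore restart the scheme from $\rho(s)$ with $\tau=(t-s)/N$, and it converges uniformly to $\rho(s+\cdot)$. For large $N$ its iterates are bounded by $L+1$, and~\eqref{eq:step2} gives
\[
\F_p[\rho_N]\le\min\Big\{\F_p[\rho(s)]+C_2(t-s),\ (1-C_2\tau)^{-N}\F_p[\rho(s)]\Big\}.
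\]
As $N\to\infty$, $\rho_N\to\rho(t)$ uniformly and weakly in $W^{1,p}(\Omega)$. Hence $\rho_N^{1/p}v_N\rightharpoonup\rho(t)^{1/p}\nabla Z(t)$ in $L^p(\Omega)$, and $\F_p[\rho(t)]\le\liminf\F_p[\rho_N]$. This is the required estimate.
\end{proof}

\end{document}
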